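\documentclass[11pt]{article}

\usepackage{amssymb,latexsym,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ekin}{E_{\mathrm{kin}}}
\newcommand{\epot}{E_{\mathrm{pot}}}

\begin{document}

\def\prf{\noindent{\bf Proof.}\ }
\def\prfe{\hspace*{\fill} $\Box$

\smallskip \noindent}

\title{Instability of disk-like galaxies under\\ three dimensional perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known stability results for flat steady states of the Vlasov-Poisson
system require that the stars of the disk remain in its plane.
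{\sc Fi\v{r}t} and {\sc Rein} \cite{FR} raised the problem of removing this
restriction. We show that it cannot be removed: every continuous, compactly
supported flat steady state is non-linearly unstable in the three
dimensional system. Arbitrarily close to it there are smooth, arbitrarily
thin data for which, after an arbitrarily short time, nearly all the mass
has arbitrarily large velocity. The perturbations are reflection symmetric,
and they are axially symmetric if the steady state is. The mechanism is a
brief focusing of the stars onto a large number of thin rings.
\end{abstract}

\section{Introduction}
A galaxy whose stars attract each other by Newtonian gravity and do not
collide is described by a density $F=F(t,X,V)\geq 0$ on phase space,
$X,V\in\R^3$, which solves the Vlasov-Poisson system
\[
\partial_t F+V\cdot\nabla_X F-\nabla_X U\cdot\nabla_V F=0,
\]
\[
U(t,X)=-\int\frac{R(t,X')}{|X-X'|}\dd X',\qquad
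R(t,X)=\int F(t,X,V)\dd V.
\]
We write $X=(x,x_3)$ and $V=(v,v_3)$ with $x,v\in\R^2$. The usual
idealization of a disk galaxy is a flat state
\[
F_0(X,V)=f_0(x,v)\,\delta(x_3)\,\delta(v_3).
\]
Such states evolve by the flat Vlasov-Poisson system, in which a Vlasov
equation on $\R^4$ is driven by the potential kernel $1/|x|$. Real disks
are thin but not flat. One therefore wants to know whether a solution of the
three dimensional system which starts near a flat steady state stays near it.

For spherical galaxies, stability against general perturbations is
well understood, cf.\ {\sc Guo} and {\sc Rein} \cite{GR} and {\sc Lemou},
{\sc M\'ehats}, and {\sc Rapha\"el} \cite{LMR}. In the flat case {\sc Rein}
\cite{R99} constructed steady states as minimizers of an energy-Casimir
functional and derived a stability estimate for flat, axially symmetric
perturbations. {\sc Fi\v{r}t} and {\sc Rein} \cite{FR} dispensed with the
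symmetry, and they singled out perturbations which leave the plane as the
remaining problem. Later results cover the Kuzmin disk \cite{F}, disks inside
a halo \cite{FRS}, and disks with a central mass density \cite{Mo}, but in all
of them the disk stays flat. In astrophysics a formal linear analysis
predicts that a thin sheet with large velocity dispersion buckles. This is the
fire-hose instability, cf.\ \cite[Ch.~I]{FP} and \cite{MS}. Buckling is
excluded by symmetry with respect to the plane, so that stability could still
be hoped for within that symmetry class. We know of no rigorous non-linear
result in either direction.

In this paper we answer the question in the negative. To compare a three
dimensional state with a flat one we use its projection
\[
f_F(x,v):=\iint F(X,V)\dd x_3\dd v_3 .
\]
Let $f_0\geq0$ be continuous with compact support, and let $\varepsilon>0$. We
construct a smooth solution $F$ whose initial support lies within distance
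$\varepsilon$ of that of $F_0$, whose initial potential is uniformly close to
that of $F_0$, and for which
\[
f_{F(0)}\leq f_0+\varepsilon,\qquad \|f_{F(0)}-f_0\|_1\leq\varepsilon.
\]
At some time $t_\ast<\varepsilon$ all the stars, up to a mass $\varepsilon$,
satisfy
\[
|v|>1/\varepsilon\quad\mbox{and}\quad|v_3|>1/\varepsilon ,
\]
cf.\ Thm.~\ref{instab}. The perturbation is thus small in all the quantities
which enter the stability theorem of \cite{FR}, and it can be made to satisfy
the constraints imposed there. The deviation is visible even in the weak
topology of measures on phase space, and the distance used in \cite{FR}
becomes arbitrarily large, cf.\ Thm.~\ref{casimir}. The solution is reflection
symmetric, and it is axially symmetric if $f_0$ is, so the mechanism is not
buckling. The episode of large velocities which we exhibit is very short. We
disprove stability in the sense of Lyapunov, but we do not prove that the disk
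thickens permanently.

Solutions which develop large densities have been constructed before, by
{\sc Rein} and {\sc Taegert} \cite{RT} in the gravitational case and by
{\sc Ben-Artzi}, {\sc Calogero}, and {\sc Pankavich} \cite{BCP} for plasmas.
These are spherically symmetric, and their velocity distribution is tailored
to the collapse. Here the planar positions and velocities of the stars are
prescribed by $f_0$, and only the two small coordinates $x_3,v_3$ are at our
disposal. Two parameters suffice to make a star arrive on a given curve at a
given time. We aim the stars at a fine array of coaxial circles, each of which
receives a mass of order $\mu\ll1$. At distance $t$ such a ring exerts a force of
order $\mu/t$. Since this is not integrable at $t=0$, the stars reach speeds of
order $\sqrt S$ if the rings contract to the width $e^{-S/\mu}$. The logarithmic
effect is familiar from the large time behavior of two dimensional plasmas
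\cite{BMP}. As is common in the construction of singular solutions, we start
at the time of maximal concentration and solve away from it. We also use the
known device of writing a kinetic solution as a superposition of streams,
cf.\ \cite{BEH} and the references there.

The material is arranged as follows. Section~2 contains estimates for thin
rings and for the equation which governs the velocities inside a ring.
In Section~3 we construct the focusing solutions, and in Section~4 we deduce
the instability theorem. The last section applies it to the minimizers of
\cite{FR} and identifies the step at which the energy-Casimir method fails.

\section{Estimates for thin rings}
Non-negative data in $C_c^\infty(\R^6)$ launch a unique smooth solution for
all $t\in\R$ whose support is bounded on bounded time intervals
\cite{Pf,Sch,Rbook}. It is constant along the characteristic flow, which
preserves Lebesgue measure, and it conserves mass and energy. These are the
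solutions we call {\em smooth}. They inherit from their data
{\em reflection symmetry}, i.e., invariance under
$(x_3,v_3)\mapsto(-x_3,-v_3)$, and {\em axial symmetry}, i.e., invariance
under $(X,V)\mapsto(A_\theta X,A_\theta V)$. Here $A_\theta$ is the rotation
about the $x_3$-axis by the angle $\theta\in\T:=\R/2\pi\mathbb{Z}$.

We put $J:=\partial_\theta A_\theta|_{\theta=0}$ and
$\Omega:=(JX)\cdot\nabla$, and we denote by $U_R$ the potential induced by a
density $R$. Since $\Omega$ commutes with the Laplacian,
\begin{equation}\label{comm}
\Omega\nabla U_R=\nabla U_{\Omega R}+J\nabla U_R .
\end{equation}
For $W\in\R^2$ let $W^\sharp:=(W_1,0,W_2)$. A point $y=(r,x_3)$ with $r>0$
labels the circle $\{A_\varphi y^\sharp\mid\varphi\in\T\}$. In this section we
fix $0<r_0<1<r_1\leq L$ and $0<T\leq 1$ with $LT\leq r_0/4$, and we let
\[
y\in\cY:=[r_0,r_1]\times[-r_1,r_1],\qquad 0<t\leq T .
\]
Constants never depend on $y$ or $t$. With $B_L\subset\R^2$ the open disk of
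radius $L$, the map
\[
\Psi_y(\varphi,W):=A_\varphi(y+tW)^\sharp,\qquad(\varphi,W)\in\T\times B_L,
\]
parametrizes the ring $\cT_y$ of points at distance less than $Lt$ from the
circle $y$. Its volume element is $t^2(r+tW_1)$. We define
\[
\|h\|_{y,m}:=\|h\circ\Psi_y\|_{H^m(\T\times B_L)} .
\]
The derivatives $\partial_\varphi,\partial_{W_1},\partial_{W_2}$ correspond to
$\Omega,t\partial_r,t\partial_{x_3}$, and $t\nabla$ is a combination of the
latter with smooth, bounded coefficients. Hence $\|h\|_{y,m}$ is equivalent to
\begin{equation}\label{equiv}
t^{-1}\sum_{i+j\leq m}\|(t\nabla)^i\Omega^jh\|_{L^2(\cT_y)},
\end{equation}
and
\begin{equation}\label{top}
\|h\|_{y,4}\leq C\left(\|h\|_{y,3}+t\|\nabla h\|_{y,3}
+\|\Omega h\|_{y,3}\right).
\end{equation}
We first bound the force which one ring exerts on another.
\begin{lem}\label{field}
For $y,y'\in\cY$, $R\in C_c^\infty(\cT_{y'})$, and $m\in\mathbb{N}_0$,
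\[
\|\nabla U_R\|_{y,m}+t\|\nabla^2U_R\|_{y,m}
\leq\frac{C_m\,t^2}{t+|y-y'|}\,\|R\|_{y',m}.
\]
\end{lem}
\prf
By (\ref{comm}) and (\ref{equiv}) it suffices to treat $m=0$. If
$X=A_\varphi z^\sharp$ and $X'=A_{\varphi'}z'^\sharp$ belong to the two rings
and $|\varphi-\varphi'|\leq\pi$, then
\begin{equation}\label{dist}
|X-X'|^2=|z-z'|^2+4z_1z_1'\sin^2\frac{\varphi-\varphi'}{2}
\geq|z-z'|^2+c\,|\varphi-\varphi'|^2 .
\end{equation}
We integrate in $\varphi'$ and find that for $X\in\cT_y$,
\[
\int_{\cT_{y'}}\frac{\dd X'}{|X-X'|^2}
\leq C\int_{|z'-y'|<Lt}\frac{\dd z'}{|z-z'|}\leq\frac{Ct^2}{t+|y-y'|}.
\]
The same holds with the rings interchanged, and Schur's test gives the bound
for $\nabla U_R$. If $|y-y'|\geq4Lt$, then $t|X-X'|^{-3}\leq C|X-X'|^{-2}$, and
the bound for $t\nabla^2U_R$ follows in the same way. Otherwise it follows from
$\|\nabla^2U_R\|_2\leq C\|R\|_2$.
\prfe
The stars of one ring will be labeled by
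\[
\xi=(\theta,W,u)\in\cB:=\T\times\{(W,u)\in\R^2\times\R\mid|(W,u)|<r_1\}.
\]
Let $\cB_0\subset\cB$ be the subset where $|(W,u)|\leq r_1-1$, and let
$\cD:=\T\times B_L\times\,]-L,L[$. By $Q_\#g$ we denote the image of the
measure $g\dd\xi$ under a map $Q$, or the density of this image. We call a
family of smooth maps $\hat Q:\overline\cB\to\cD$ {\em regular} if their
derivatives of each order are uniformly bounded and
$\operatorname{dist}(\hat Q(\xi),\hat Q(\xi'))\geq
c\operatorname{dist}(\xi,\xi')$ with a uniform $c>0$.
\begin{lem}\label{calc}
For a regular family there exist $e_0,C>0$ such that the following holds. If
$\hat Q$ belongs to the family, $Q:\overline\cB\to\cD$ is smooth, and
$e:=\|Q-\hat Q\|_{H^4(\cB)}\leq e_0$, then
\begin{itemize}
\item[\rm(a)] $\|h\circ Q\|_{H^4(\cB)}\leq C\|h\|_{H^4(\cD)}$,
\item[\rm(b)] $\|h\circ Q-h\circ\hat Q\|_{H^4(\cB)}\leq Ce\,\|h\|_{C^5(\cD)}$,
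\item[\rm(c)] $\|Q_\#g-\hat Q_\#\hat g\|_{H^3(\cD)}\leq
C\|g-\hat g\|_{H^3}+Ce\,\|\hat g\|_{C^5}$ for smooth $g,\hat g$ supported in
$\cB_0$.
\end{itemize}
\end{lem}
\prf
In four dimensions $H^3$ and $H^4$ are algebras, and $H^4$ embeds into
$C^1\cap W^{2,p}\cap W^{3,4}$ for all $p<\infty$. For small $e_0$ the map $Q$ is
therefore uniformly bi-Lipschitz, and $\hat Q(\cB_0)\subset Q(\cB)$ by the
inverse function theorem. The fourth derivatives of $h\circ Q$ consist of the
terms
\[
D^4h\,(DQ)^4,\quad D^3h\,(DQ)^2D^2Q,\quad D^2h\,(D^2Q)^2,\quad
D^2h\,DQ\,D^3Q,\quad Dh\,D^4Q .
\]
H\"older's inequality bounds each of them in $L^2$, which proves (a). The same
argument shows that $\|k\circ Q^{-1}\|_{H^3(Q(\cB))}\leq C\|k\|_{H^3(\cB)}$.
Part (b) follows by applying (a) to the integrand in
\[
h\circ Q-h\circ\hat Q=(Q-\hat Q)\cdot\int_0^1
\nabla h\circ\bigl(\hat Q+\tau(Q-\hat Q)\bigr)\dd\tau .
\]
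For (c) let $j:=|\det DQ|$, $\hat\jmath:=|\det D\hat Q|$, and
$h:=\hat Q_\#\hat g$. Then $\|1/j-1/\hat\jmath\|_{H^3}\leq Ce$,
$\|h\|_{C^5}\leq C\|\hat g\|_{C^5}$, the function $Q_\#g-h$ is supported in
$Q(\cB)$, and
\[
(Q_\#g-h)\circ Q=g/j-\hat g/\hat\jmath-(h\circ Q-h\circ\hat Q).
\]
We estimate the right hand side in $H^3$ and compose with $Q^{-1}$.
\prfe
On a logarithmic time scale $s$, the distribution $\sigma=\sigma(s,W)$ of the
velocities transversal to a contracting ring will obey the equation
\begin{equation}\label{drift}
\partial_s\sigma+\operatorname{div}_W(\sigma\,b[\sigma])=0,\qquad
b[\sigma](W):=2\int_{\R^2}\frac{W-W'}{|W-W'|^2}\,\sigma(W')\dd W' .
\end{equation}
This is the spreading case of the Newtonian aggregation equation, for which we
refer to \cite{BLL}. We need the following facts about it.
\begin{lem}\label{spread}
Let $\sigma_0$ be smooth in $W\in\R^2$ and in finitely many parameters, with
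$0\leq\sigma_0\leq C_0$ and $\sigma_0=0$ for $|W|\geq C_0$. Then (\ref{drift})
has a solution with $\sigma(0)=\sigma_0$ for all $s\geq0$. This solution and the
flow $\Theta(s,W)$ of $b[\sigma]$ are smooth in all variables,
$\sigma(s)=\Theta(s)_\#\sigma_0$, and with $C$ depending only on $C_0$,
\[
|\Theta(s,W)-W|\leq C\sqrt s,\qquad
\int_{|W_i-c|\leq\Lambda}\sigma(S,W)\dd W\leq\frac{C\Lambda}{\sqrt S}
\]
for $s\geq0$, $S\geq1$, $\Lambda>0$, $c\in\R$, and $i=1,2$.
\end{lem}
\prf
Since $\operatorname{div}b=4\pi\sigma$, the local smooth solution satisfies
\[
\sigma(s,\Theta(s,W))=\frac{\sigma_0(W)}{1+4\pi s\,\sigma_0(W)}
\leq\min\left\{C_0,\frac1{4\pi s}\right\}.
\]
As for the two dimensional Euler equation, the estimates
\[
\frac{\mathrm d}{\mathrm ds}\|\sigma\|_{H^m}\leq
C_m(1+\|\nabla b\|_\infty)\|\sigma\|_{H^m},\qquad
\|\nabla b\|_\infty\leq C\ln(2+\|\sigma\|_{H^m}),
\]
$m\geq3$, now show that the solution is global and smooth. A difference quotient
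or derivative $\sigma'$ with respect to the parameters has bounded support and
solves a linear equation of the form
$\partial_s\sigma'+\operatorname{div}(\sigma'b[\sigma]+\sigma b[\sigma'])=h$,
where $h$ involves only parameter derivatives of lower order. By induction and
Gronwall's inequality it is bounded in every $H^m$, locally in $s$.
Finally, $|b|\leq C\|\sigma\|_1^{1/2}\|\sigma\|_\infty^{1/2}\leq Cs^{-1/2}$.
This gives the bound on $\Theta$. In particular $\sigma(S)\leq1/(4\pi S)$ is
supported in $|W|\leq C\sqrt S$, and the last estimate follows.
\prfe

\section{Existence of focusing solutions}
In this section time runs away from the focus. We construct solutions which are
concentrated on rings at a time $t_0>0$ and are close to a given state $F^\ast$
at a later time $T$. Let $U^\ast$ be the potential of $F^\ast$. We assume that
$F^\ast=F^\ast_++F^\ast_-$, where
\begin{itemize}
\item[(F1)] $F^\ast_\pm\in C_c^\infty(\R^6)$ are non-negative and vanish for
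small $r=|x|$,
\item[(F2)] $\partial_r\partial_{x_3}U^\ast(X)\neq0$ for all
$(X,V)\in\supp F^\ast_+$.
\end{itemize}
Only the part $F^\ast_+$ will be focused. Three parameters are chosen in the
following order: $S\geq1$ is arbitrary, $T\in\,]0,1]$ is small depending on $S$,
and then $\mu\to0$.

Let $\bar F=\bar F_++\bar F_-$ be the smooth solution with
$\bar F_\pm(T)=F^\ast_\pm$, both parts being transported by the common potential
$\bar U$. Changing $T$ only shifts this solution in time, so bounds for it on
$[0,T]$ are independent of $T$. We fix $0<r_0<1<r_1$ such that $F^\ast=0$ for
$r\leq2r_0$ and $|X|+|V|\leq r_1-1$ on $\supp\bar F(t)$, $0\leq t\leq T$.
For $y=(r,x_3)\in\cY$ and $\xi=(\theta,W,u)\in\cB$ let $\bar X(t,y,\xi)$ solve
\[
\ddot{\bar X}=-\nabla\bar U(t,\bar X),\qquad
\bar X(0)=A_\theta y^\sharp,\quad\dot{\bar X}(0)=A_\theta(W_1,u,W_2).
\]
We can write
\begin{equation}\label{zbar}
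\bar X=A_\theta(y^\sharp+t\bar Z),\qquad\bar Z=(W_1,u,W_2)+O(t),
\end{equation}
where the error term is $O(t)$ in every $C^m(\cB)$. In these labels the measures
$\bar F_\pm(0)\dd X\dd V$ become $G_\pm\dd y\dd\xi$ with
\[
G_\pm(y,\xi):=r\,\bar F_\pm(0,\bar X(0),\dot{\bar X}(0)).
\]
Let $\sigma(s,y,\theta,W)$ and $\Theta(s,y,\theta,W)$ be given by
Lemma~\ref{spread} for the data $\sigma_0:=r^{-1}\int G_+\dd u$; the constant
$C_0$ depends only on $F^\ast$. Hence there is $L\geq r_1$, depending only on
$F^\ast$ and $S$, such that
\[
|\bar Z|+|\Theta-W|\leq L-1\quad\mbox{for}\ 0\leq t\leq T,\ 0\leq s\leq S .
\]
We require that $LT\leq r_0/4$. Then Section~2 applies, and the labels
$(y,\xi)$ with $y$ in the interior of $\cY$ and $\xi\in\cB_0$ cover
$\supp\bar F(0)$.

The first lemma is the only place where (F2) is used. It says that the stars
which come from one circle fill an open subset of the planar phase space. Let
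$\bar\Pi_y(\xi)\in\R^4$ consist of the planar components of
$(\bar X,\dot{\bar X})(T,y,\xi)$.
\begin{lem}\label{nondeg}
If $T$ is sufficiently small, then $\det D_\xi\bar\Pi_y(\xi)\neq0$ for
$(y,\xi)\in\supp G_+$.
\end{lem}
\prf
After a rotation of the coordinates we can assume that $\theta=0$. Let
$(X^0,V^0)$ denote the initial point of the characteristic. Then
$\partial_\theta$ equals $r\partial_{X^0_2}$ plus a combination of the
$\partial_{V^0_i}$. By row and column operations the determinant is therefore,
up to the factor $\pm r$, that of the matrix
\[
\frac{\partial(\bar X_2,\dot{\bar X}_1,\dot{\bar X}_2,
\bar X_1-T\dot{\bar X}_1)(T)}{\partial(X^0_2,V^0_1,V^0_2,V^0_3)} .
\]
We have $\partial_{V^0}\bar X=t\,\mathrm{id}+O(t^3)$,
$\partial_{V^0}\dot{\bar X}=\mathrm{id}+O(t^2)$,
$\partial_{X^0}\bar X=\mathrm{id}+O(t^2)$, $\partial_{X^0}\dot{\bar X}=O(t)$, and
\[
(\bar X_1-T\dot{\bar X}_1)(T)
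=X_1^0+\int_0^Tt\,\partial_{x_1}\bar U(t,\bar X(t))\dd t .
\]
Thus the upper left $3\times3$ block is $\mathrm{id}+O(T)$, the remaining
off-diagonal entries are $O(T^2)$, and both the last diagonal entry and the
determinant equal
\[
\frac{T^3}{3}\,\partial_r\partial_{x_3}U^\ast(\bar X(T))+O(T^4).
\]
The assertion follows from (F2) and compactness.
\prfe
We now replace the continuum of circles which carries $\bar F_+(0)$ by a lattice
of circles, and we remove from $\bar F_-(0)$ the matter very close to them. Let
$d(y)$ be the distance from $y$ to $\sqrt\mu\,\mathbb{Z}^2$. Fix a smooth, radial
probability density $\chi$ supported in the open unit disk of $\R^2$, and a
smooth function $\psi:[0,\infty[\,\to[0,1]$ with $\psi=0$ on $[0,1]$ and $\psi=1$
on $[2,\infty[$. We consider two kinds of {\em streams} $\omega$, and we define a
measure $\nu$ on the set $I_+\cup I_-$ of all streams:
\begin{align*}
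I_+&:=\{\omega=(y,\eta)\mid y\in\cY,\ d(y)=0,\ |\eta|\leq1\},&
\nu&:=\mu\cdot\mbox{counting measure}\otimes\chi(\eta)\dd\eta,\\
I_-&:=\{\omega=y\mid y\in\cY,\ d(y)\geq\mu\},&
\nu&:=\psi(d(y)/\mu)\dd y .
\end{align*}
For $\omega\in I_\pm$ we put $G_\omega:=G_\pm(y,\cdot)$. As $\mu\to0$, the
$y$-marginal of either part of $\nu$ converges weakly to Lebesgue measure on
$\cY$. Moreover, for all $y\in\cY$,
\begin{equation}\label{sum}
\int\frac{\dd\nu(\omega')}{t+|y-y'|}\leq C+\frac{\mu}{t+d(y)}\leq C\lambda(t),
\qquad\lambda(t):=1+\frac\mu t ,
\end{equation}
where the second term is the contribution of a lattice point nearest to $y$.

We put
\[
t_0:=Te^{-S/\mu},\qquad s(t):=\mu\ln(T/t)\in[0,S]\ \mbox{for}\ t\in[t_0,T],
\]
and take $\mu$ so small that $t_0<\mu^2<\mu<T$. All that follows rests on the
fact that, uniformly in $\mu$,
\begin{equation}\label{intlam}
\int_{t_0}^T\lambda(t)\dd t\leq1+S .
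\end{equation}
The approximate trajectories are
$\hat X_\omega(t,\xi):=A_\theta(y^\sharp+t\hat Z_\omega)$ with
\[
\hat Z_\omega:=\bar Z+\bigl(\Theta(s(t),y,\theta,W)-W\bigr)^\sharp\
\mbox{on}\ I_+,\qquad\hat Z_\omega:=\bar Z\ \mbox{on}\ I_- .
\]
On $I_+$ they satisfy
\begin{align}
\dot{\hat X}_\omega&=\dot{\bar X}+A_\theta(\Theta-W-\mu\,\partial_s\Theta)^\sharp,
\label{xdot}\\
\ddot{\hat X}_\omega&=-\nabla\bar U(t,\bar X)
-\frac\mu tA_\theta(\partial_s\Theta-\mu\,\partial_s^2\Theta)^\sharp .
\label{xddot}
\end{align}
Let $\hat U(t)$ be the potential of the density
$\hat R(t):=\int\hat X_\omega(t)_\#G_\omega\dd\nu(\omega)$.

To any map $X=A_\theta(y^\sharp+tZ(\xi))$ with $|Z|<L$ we associate the map
\begin{equation}\label{qdef}
Q:=(\Psi_y^{-1}\circ X,u)=(\theta,Z_1,Z_3,u)+t\,q(t,y,Z)
\end{equation}
from $\cB$ to $\cD$. The function $q$ is smooth up to $t=0$, since the first two
components of $Q$ are $\theta+\arctan\frac{tZ_2}{r+tZ_1}$ and
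$\frac1t\bigl(\sqrt{(r+tZ_1)^2+t^2Z_2^2}-r\bigr)$. For any weight $g$,
\begin{equation}\label{dens}
(X_\#g)\circ\Psi_y=\frac1{t^2(r+tW_1)}\int Q_\#g\dd u .
\end{equation}
The map associated to $\hat X_\omega(t)$ is denoted by $\hat Q_\omega(t)$.
\begin{lem}\label{approx}
If $T$ is sufficiently small, then the maps $\hat Q_\omega(t)$ with
$\omega\in I_+\cup I_-$, $t\in[t_0,T]$, and $\mu$ small form a regular family.
For $y\in\cY$ and $m\in\mathbb{N}_0$,
\[
\|\nabla\hat U(t)\|_{y,m}\leq C_m\left(1+\frac{\mu}{t+d(y)}\right).
\]
\end{lem}
\prf
The bounds on the derivatives are clear. By (\ref{zbar}) the map $\bar Q$
associated to $\bar X$ is $\mathrm{id}+O(T)$ in $C^1$, so it is uniformly
bi-Lipschitz for small $T$. This settles $I_-$. Let $\omega\in I_+$. If
$t\geq\mu$, then $s(t)\leq\mu|\ln\mu|$, and $\hat Q_\omega-\bar Q\to0$ in $C^1$,
uniformly as $\mu\to0$. If $t\leq\mu$, we use that in every $C^m$,
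\begin{equation}\label{qsmall}
\hat Q_\omega=(\theta,\Theta(s(t),y,\theta,W),u)+O(t).
\end{equation}
The leading term is a diffeomorphism of $\T\times\R^3$ which depends smoothly on
$(s,y)$ in the compact set $[0,S]\times\cY$, so it is uniformly bi-Lipschitz on
$\overline\cB$. Hence the family is regular. By (\ref{dens}),
$t^2\|\hat X_{\omega'\#}G_{\omega'}\|_{y',m}\leq C_m$, and Lemma~\ref{field} and
(\ref{sum}) give the last assertion.
\prfe
From now on $T$ is fixed according to the two lemmas above. Constants may depend
on $F^\ast$, $S$, and $T$, but not on $\mu$, $t$, or $\omega$. We show next that
the approximate trajectories nearly solve Newton's equations in their own field.
\begin{lem}\label{consist}
The residual $\varrho_\omega:=\ddot{\hat X}_\omega+\nabla\hat U(t,\hat X_\omega)$
satisfies
\[
\int_{t_0}^T\sup_\omega\|\varrho_\omega(t)\|_{H^4(\cB)}\dd t\to0,\qquad\mu\to0 .
\]
\end{lem}
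\prf
By Lemma~\ref{approx} and (\ref{xddot}), $\|\varrho_\omega\|_{H^5}\leq C\lambda$.
Hence $a(t):=\sup_\omega\|\varrho_\omega(t)\|_\infty/\lambda(t)$ is bounded, and
by interpolation $\|\varrho_\omega\|_{H^4}\leq C\lambda\,a^{1/5}$. In view of
(\ref{intlam}), the fact that $\int_{\mu^2}^T\mu\,t^{-1}\dd t\to0$, and dominated
convergence, it suffices to prove that as $\mu\to0$,
\[
\mbox{(i)}\ \ a(t)\to0\ \mbox{for each fixed}\ t\in\,]0,T],\qquad
\mbox{(ii)}\ \sup_{t_0\leq t\leq\mu^2}a(t)\to0 .
\]
For fixed $t$ we have $\hat X_\omega-\bar X\to0$ and
$\ddot{\hat X}_\omega+\nabla\bar U(t,\bar X)\to0$ uniformly. By (\ref{dens}) the
densities $\hat R(t)$ are bounded by $Ct^{-2}$. They have uniformly bounded
supports and converge weakly to the spatial density of $\bar F(t)$. Hence
$\nabla\hat U(t)\to\nabla\bar U(t)$ locally uniformly, and (i) follows.

Now let $t\leq\mu^2$, so that $\lambda\geq\mu/t\geq1/\mu$. On $I_-$ we have
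$d(y)\geq\mu$ and hence $|\varrho_\omega|\leq C$ by Lemma~\ref{approx}. Let
$\omega=(y,\eta)\in I_+$. By Lemma~\ref{field} and (\ref{sum}) the streams in
$I_-$ and those at other lattice points contribute $O(1)$ to $\nabla\hat U$ on
$\cT_y$. At the point $X=\Psi_y(\varphi,W)$ the ring $y$ itself contributes
\[
P:=\mu\iint\frac{X-X'}{|X-X'|^3}\,\hat\sigma(\varphi',W')\dd\varphi'\dd W',
\qquad X'=\Psi_y(\varphi',W'),
\]
where by (\ref{qsmall}), uniformly on $\T\times B_L$,
\[
\hat\sigma:=\int\hat Q_{\omega\#}G_\omega\dd u
=r\,\sigma(s(t),y,\cdot,\cdot)+O(t).
\]
We substitute $\varphi'=\varphi+th/r$ with $|h|\leq\pi r/t$. As $t\to0$,
\[
t^{-1}A_{-\varphi}(X-X')\to(W_1-W_1',-h,W_2-W_2'),
\]
uniformly for bounded $h$. By (\ref{dist}) the integrand of $tP/\mu$ is bounded by
$C(h^2+|W-W'|^2)^{-1}$. Hence the regions where $h^2+|W-W'|^2$ is very small or
$|h|$ is very large contribute uniformly little, and we can pass to the limit. The
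second component of the limit is odd in $h$, and
$\int_\R(h^2+c^2)^{-3/2}\dd h=2/c^2$. Therefore
\[
\frac t\mu P=A_\varphi\,b[\sigma(s(t),y,\varphi,\cdot)](W)^\sharp+o(1),
\]
uniformly in all variables. By (\ref{qsmall}) the point $\hat X_\omega$ has the
ring coordinates $(\theta,\Theta)+O(t)$, and $b[\sigma](\Theta)=\partial_s\Theta$.
Thus
\[
\nabla\hat U(t,\hat X_\omega)
=\frac\mu t\left(A_\theta(\partial_s\Theta)^\sharp+o(1)\right)+O(1).
\]
The leading term cancels that of (\ref{xddot}), and (ii) is proven.
\prfe
We can now define the exact solution $F^\mu$. We put $\eta:=0$ on $I_-$,
prescribe
\[
X_\omega(t_0):=\hat X_\omega(t_0)+\mu t_0A_\theta\eta^\sharp,\qquad
\dot X_\omega(t_0):=\dot{\hat X}_\omega(t_0),
\]
and let $F^\mu=F^\mu_++F^\mu_-$ be given at $t=t_0$ by
\begin{equation}\label{repr}
F^\mu_\pm(t)=\int_{I_\pm}(X_\omega,\dot X_\omega)(t)_\#G_\omega\dd\nu(\omega).
\end{equation}
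These measures are functions in $C_c^\infty(\R^6)$. Indeed, $F^\mu_-(t_0)$ is the
function $\psi(d/\mu)\bar F_-(0)$, transported by the flow of $\bar U$. As to
$F_+^\mu(t_0)$, we have by (\ref{xdot}) that in $C^1(\cB)$,
\begin{equation}\label{vel}
\dot X_\omega(t_0)=A_\theta(\Theta_1,u,\Theta_2)|_{s=S}+O(\mu).
\end{equation}
Let $(\varphi,\tilde W)$ be the ring coordinates of $X_\omega(t_0)$. By
(\ref{qdef}) and (\ref{vel}), $\partial_\xi(\varphi,\dot X_\omega)$ has a bounded
inverse and $\partial_\xi\tilde W$ is bounded, while
$\partial_\eta(\varphi,\dot X_\omega)=O(\mu t_0)$ and
$\partial_\eta\tilde W=\mu\,(\mathrm{id}+O(t_0))$. So for each lattice point,
$(\xi,\eta)\mapsto(X_\omega,\dot X_\omega)(t_0)$ is a local diffeomorphism into
$\R^6$, and the image of $G_\omega\chi$ is smooth.

Hence $F^\mu$ is a smooth solution. We denote its density and potential by $R$ and
$U$ and continue $X_\omega$ by $\ddot X_\omega=-\nabla U(t,X_\omega)$, so that
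(\ref{repr}) holds for all $t$.
\begin{lem}\label{stab}
As $\mu\to0$,
\[
e(t):=\sup_\omega\left(t^{-1}\|X_\omega-\hat X_\omega\|_{H^4(\cB)}
+\|\dot X_\omega-\dot{\hat X}_\omega\|_{H^4(\cB)}\right)\to0
\]
uniformly on $[t_0,T]$.
\end{lem}
\prf
The function $e$ is continuous, and $e(t_0)\leq C\mu$. We write
$X_\omega=A_\theta(y^\sharp+tZ_\omega)$. As long as $e(t)\leq e_1$ with a
sufficiently small constant $e_1>0$, we have $|Z_\omega|<L$, the associated map
$Q_\omega$ satisfies
\[
\|Z_\omega-\hat Z_\omega\|_{H^4}+\|Q_\omega-\hat Q_\omega\|_{H^4}\leq Ce,
\]
and Lemma~\ref{calc} applies. We claim that then
\begin{equation}\label{key}
\|\nabla(U-\hat U)\|_{y,4}\leq C\lambda\,e,\qquad y\in\cY .
\end{equation}
Consider smooth weights $g_\omega,\hat g_\omega$ supported in $\cB_0$ with
$\|\hat g_\omega\|_{C^5}\leq C$ and $\|g_\omega-\hat g_\omega\|_{H^3}\leq Ce$. By
(\ref{dens}) and Lemma~\ref{calc}~(c), the difference
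$D_{\omega'}:=X_{\omega'\#}g_{\omega'}-\hat X_{\omega'\#}\hat g_{\omega'}$
satisfies $t^2\|D_{\omega'}\|_{y',3}\leq Ce$. For
$D:=\int D_{\omega'}\dd\nu(\omega')$, Lemma~\ref{field} and (\ref{sum}) yield
\begin{equation}\label{weights}
\|\nabla U_D\|_{y,3}+t\|\nabla^2U_D\|_{y,3}\leq C\lambda\,e .
\end{equation}
With $g_\omega=\hat g_\omega=G_\omega$ this bounds the first two terms on the right
hand side of (\ref{top}) for $h=\nabla(U-\hat U)$.

It remains to gain a derivative along the rings. We have
$\partial_\theta X_\omega=JX_\omega+tN_\omega$ with
$N_\omega:=A_\theta\partial_\theta Z_\omega$. Hence for any test function $\phi$,
\[
(\Omega\phi)(X_\omega)=\partial_\theta[\phi(X_\omega)]
-tN_\omega\cdot\nabla\phi(X_\omega).
\]
We multiply by $G_\omega$, integrate by parts in $\theta$, and obtain
\[
\Omega\,(X_{\omega\#}G_\omega)=X_{\omega\#}(\partial_\theta G_\omega)
-t\operatorname{div}X_{\omega\#}(G_\omega N_\omega).
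\]
The same identity holds for $\hat X_\omega$ with
$\hat N_\omega:=A_\theta\partial_\theta\hat Z_\omega$. This function is bounded in
$C^5$, and $\|N_\omega-\hat N_\omega\|_{H^3}\leq Ce$. Therefore
\[
\Omega(R-\hat R)=D^0-t\sum_{i=1}^3\partial_{x_i}D^i,
\]
where each of $D^0,\ldots,D^3$ satisfies (\ref{weights}). By (\ref{comm}),
$\|\Omega\nabla(U-\hat U)\|_{y,3}\leq C\lambda e$, and (\ref{key}) follows from
(\ref{top}).

The difference $\zeta:=X_\omega-\hat X_\omega$ solves
\[
-\ddot\zeta=\nabla(U-\hat U)(X_\omega)
+\bigl(\nabla\hat U(X_\omega)-\nabla\hat U(\hat X_\omega)\bigr)+\varrho_\omega .
\]
We express the fields in ring coordinates and regard them as functions on $\cD$.
The first term is then estimated by (\ref{key}) and Lemma~\ref{calc}~(a), and the
second by Lemma~\ref{approx} with $m=7$ and Lemma~\ref{calc}~(b). This gives
$\|\ddot\zeta\|_{H^4}\leq C\lambda e+\|\varrho_\omega\|_{H^4}$. Since
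$\dot\zeta(t_0)=0$ and
$\zeta(t)=\zeta(t_0)+\int_{t_0}^t(t-\tau)\,\ddot\zeta(\tau)\dd\tau$,
\[
e(t)\leq C\mu+2\int_{t_0}^T\sup_\omega\|\varrho_\omega\|_{H^4}\dd\tau
+C\int_{t_0}^t\lambda\,e\dd\tau .
\]
Lemma~\ref{consist}, (\ref{intlam}), and Gronwall's inequality imply that
$e(t)\leq o(1)\exp(C(1+S))$. For small $\mu$ the value $e_1$ is thus never reached,
and the estimate holds on all of $[t_0,T]$.
\prfe
It remains to read off the properties of $F^\mu$ at the two ends of the time
interval.
\begin{thm}\label{focus}
Assume {\rm(F1)} and {\rm(F2)}. There is a constant $C_\ast$, depending only on
$F^\ast$, such that for every $S\geq1$ and every sufficiently small $T>0$ the smooth
solutions $F^\mu$ have the following properties.
\begin{itemize}
\item[\rm(a)] As $\mu\to0$, $\supp F^\mu(T)$ lies within distance $o(1)$ of
$\supp F^\ast$, and
\[
\sup\,(f_{F^\mu(T)}-f_{F^\ast})\to0,\qquad\|f_{F^\mu(T)}-f_{F^\ast}\|_1\to0 .
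\]
\item[\rm(b)] For small $\mu$ and all $\Lambda\geq1$, $c\in\R$,
\[
\iint_{|v|\leq\Lambda\ \mathrm{or}\ |v_3-c|\leq\Lambda}F^\mu(t_0)\dd V\dd X
\leq\|F^\ast_-\|_1+\frac{C_\ast\Lambda}{\sqrt S}.
\]
\item[\rm(c)] If both $F^\ast_\pm$ are reflection symmetric, or both are axially
symmetric, then $F^\mu$ has the same symmetry.
\end{itemize}
\end{thm}
\prf
Since $s(T)=0$, Lemma~\ref{stab} and (\ref{xdot}) show that
\begin{equation}\label{final}
\sup_\omega\|(X_\omega,\dot X_\omega)(T)-(\bar X,\dot{\bar X})(T,y,\cdot)
\|_{C^1(\cB)}\to0 .
\end{equation}
This implies the assertion on the support. Every point where $F^\mu_-(T)>0$ has the
form $(X_\omega,\dot X_\omega)(T,\xi)$ with $\omega\in I_-$. Since $F^\mu_-$ and
$\bar F_-$ are constant along their respective characteristics, the value of
$F^\mu_-(T)$ at this point is at most $F^\ast_-((\bar X,\dot{\bar X})(T,y,\xi))$.
Hence $F^\mu_-(T)\leq F^\ast_-+o(1)$ uniformly, and since the supports are bounded,
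the same holds for the projections.

For $\omega\in I_+$ let $\Pi_\omega$ consist of the planar components of
$(X_\omega,\dot X_\omega)(T)$, so that
\[
f_{F^\mu_+(T)}=\int_{I_+}\Pi_{\omega\#}G_+(y,\cdot)\dd\nu(\omega),\qquad
f_{F^\ast_+}=\int_\cY\bar\Pi_{y\#}G_+(y,\cdot)\dd y .
\]
By Lemma~\ref{nondeg} and a partition of unity in $(y,\xi)$ we can split $G_+$ into
finitely many pieces $G$ such that $\bar\Pi_y$ is uniformly bi-Lipschitz on a ball
which contains the $\xi$-support of $G$ in its interior. By (\ref{final}) the same
is true for $\Pi_\omega$. The formula
$\Pi_\#G=(G/|\det D\Pi|)\circ\Pi^{-1}$ then shows that
\[
\sup_{\omega\in I_+}\|\Pi_{\omega\#}G_+(y,\cdot)
-\bar\Pi_{y\#}G_+(y,\cdot)\|_\infty\to0,
\]
and that $y\mapsto\bar\Pi_{y\#}G_+(y,\cdot)$ is continuous in the supremum norm. Its
Riemann sums converge in that norm, so $f_{F^\mu_+(T)}\to f_{F^\ast_+}$ uniformly.
This proves the one-sided bound in (a). Since the supports are bounded and the total
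masses converge, the convergence in $L^1$ follows.

As to (b), the mass of $F^\mu_-$ is at most $\|F^\ast_-\|_1$. By (\ref{vel}), a star
of $F^\mu_+(t_0)$ in the domain of integration satisfies $|\Theta_1|\leq2\Lambda$ or
$|\Theta_2-c|\leq2\Lambda$ at $s=S$. The mass of these stars is at most
\[
\sum_{y\in\cY,\ d(y)=0}\mu\,r\int_\T
\int_{|W_1|\leq2\Lambda\ \mathrm{or}\ |W_2-c|\leq2\Lambda}
\sigma(S,y,\theta,W)\dd W\dd\theta\leq\frac{C_\ast\Lambda}{\sqrt S}
\]
by Lemma~\ref{spread}. Finally, $\cY$, the lattice, $\chi$, and equation
(\ref{drift}) are invariant under a change of sign of the second coordinate. In the
axially symmetric case $G_\pm$, $\bar Z$, and $\Theta$ do not depend on $\theta$.
Hence $F^\mu(t_0)$ has the asserted symmetries, and (c) follows.
\prfe

\section{Instability of flat states}
We now apply Thm.~\ref{focus} to a slightly thickened copy of a flat state and
reverse time. For $F_0=f_0\,\delta(x_3)\,\delta(v_3)$ we put $\rho_0:=\int f_0\dd v$
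and
\[
U_0(X):=-\int_{\R^2}\frac{\rho_0(x')}{|X-(x',0)|}\dd x',\qquad X\in\R^3 .
\]
The following theorem is our main result. It does not require $f_0$ to be a steady
state.
\begin{thm}\label{instab}
Let $f_0\in C_c(\R^4)$ be non-negative with mass $M>0$, and let $1<p<\infty$. For
every $\varepsilon>0$ there exist a smooth solution $F$ of the three dimensional
Vlasov-Poisson system, with potential $U$, and a time
$t_\ast\in\,]0,\varepsilon[$ such that the following holds.
\begin{itemize}
\item[\rm(a)] $\supp F(0)$ lies within distance $\varepsilon$ of $\supp F_0$. In
particular, $|x_3|,|v_3|\leq\varepsilon$ on $\supp F(0)$.
\item[\rm(b)] The projection $f:=f_{F(0)}$ satisfies $f\leq f_0+\varepsilon$ on
$\R^4$ and $\|f-f_0\|_1\leq\varepsilon$.
\item[\rm(c)] $\|f\|_1=M$ and $\|f\|_p=\|f_0\|_p$.
\item[\rm(d)] $\|U(0)-U_0\|_{L^\infty(\R^3)}
+\|\nabla U(0)-\nabla U_0\|_{L^2(\R^3)}\leq\varepsilon$.
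\item[\rm(e)] For every $c\in\R$,
\[
\iint_{|v|\leq1/\varepsilon\ \mathrm{or}\ |v_3-c|\leq1/\varepsilon}
F(t_\ast)\dd V\dd X\leq\varepsilon .
\]
\end{itemize}
The solution is reflection symmetric, and it is axially symmetric if $f_0$ is.
\end{thm}
\prf
Let $\varepsilon<1$. We first achieve (a), (b), (e), and the symmetries. We mollify
$f_0$ with a radial kernel and cut it off near $x=0$. This gives a non-negative
function $\tilde f\in C_c^\infty(\R^4)$ of mass $\tilde M>0$ which vanishes for
small $|x|$, is supported within distance $\varepsilon/4$ of $\supp f_0$, is axially
symmetric if $f_0$ is, and satisfies $\tilde f\leq f_0+\varepsilon/2$ and
$\|\tilde f-f_0\|_1\leq\varepsilon/2$. Let $a:=\varepsilon/16$, and let
$\chi_1,\chi_2$ be smooth, even probability densities on $\R$, supported in
$\{|x_3|\leq a\}$ and $\{2a\leq|x_3|\leq3a\}$ respectively. For $0<\kappa<1$ we
define
\[
F_j:=\tilde f(x,-v)\,\chi_j(x_3)\,\chi_1(v_3),\qquad
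F^\ast:=(1-\kappa)F_1+\kappa F_2 .
\]
The layer $F_2$ serves to secure (F2). Let $U_j$ be the potential of $F_j$, and let
\[
h_j:=r\partial_r\partial_{x_3}U_j,\qquad
h^\kappa:=r\partial_r\partial_{x_3}U^\ast=(1-\kappa)h_1+\kappa h_2 .
\]
The function $h_2$ is real analytic on the union of the slab $\{|x_3|<2a\}$ and the
exterior of a large ball, which is connected. It does not vanish identically, since
$h_2=-3\tilde Mr^2x_3|X|^{-5}+O(|X|^{-3})$ at infinity. Hence $h_2\neq0$ almost
everywhere in the slab. Within the slab, the zero sets of the functions $h^\kappa$
therefore intersect pairwise in null sets, and only countably many of them can have
positive measure. We fix $\kappa$ such that $\kappa\tilde M<\varepsilon/4$ and
$h^\kappa\neq0$ almost everywhere in the slab, and we put
\[
F^\ast_+:=(1-\kappa)\,\psi(|h^\kappa|/\gamma)\,F_1,\qquad
F^\ast_-:=F^\ast-F^\ast_+ ,
\]
with $\psi$ as in Section~3. Then (F1) and (F2) hold, $F^\ast_\pm$ have the required
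symmetries, and $\|F^\ast_-\|_1\leq\varepsilon/2$ for small $\gamma>0$. We apply
Thm.~\ref{focus} with $\Lambda=1/\varepsilon$, with $S$ so large that
$C_\ast\Lambda/\sqrt S\leq\varepsilon/2$, and with $T<\varepsilon$. For small $\mu$,
\[
F(t,X,V):=F^\mu(T-t,X,-V),\qquad t_\ast:=T-t_0
\]
is a smooth solution with the properties (a), (b), and (e).

To obtain (c) we use that for $\alpha,\beta>0$ the function
$\alpha^2\beta\,F(\alpha t/\beta,\alpha X,\beta V)$ is again a solution. Its initial
projection $\alpha f(\alpha x,\beta v)$ satisfies (c) provided
\[
\alpha^{-1}\beta^{-2}\|f\|_1=M,\qquad
\alpha^{p-2}\beta^{-2}\|f\|_p^p=\|f_0\|_p^p .
\]
Since $p>1$, these equations determine $\alpha$ and $\beta$, and by (b) both tend to
$1$ as $\varepsilon\to0$. As $f_0$ is continuous with compact support, the rescaled
solution satisfies (a), (b), (e), and the bound on $t_\ast$ with $\varepsilon$
replaced by some $\varepsilon'$ which tends to zero with $\varepsilon$.

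It remains to estimate the potential. By (a) and (b), $\int f\dd v$ is bounded
independently of $\varepsilon$. For $0<\ell<1$ the kernel
$\min\{|X-X'|^{-1},\ell^{-1}\}$ has Lipschitz constant $\ell^{-2}$, and it differs
from $|X-X'|^{-1}$ by at most $|x-x'|^{-1}\mathbf{1}_{\{|x-x'|<\ell\}}$. Hence
\[
\|U(0)-U_0\|_\infty\leq C(\ell+\varepsilon'\ell^{-2}),
\]
and we take $\ell=(\varepsilon')^{1/3}$. Moreover,
\[
\|\nabla U(0)-\nabla U_0\|_2^2
=-4\pi\int(U(0)-U_0)\dd\bigl(R(0)-\rho_0\,\delta(x_3)\bigr)
\leq8\pi M\|U(0)-U_0\|_\infty .
\]
Starting with a smaller $\varepsilon$ completes the proof.
\prfe

\smallskip

\noindent
{\bf Remark.}
(a) As $\varepsilon\to0$, the data $F(0)$ converge weakly to $F_0$, while the mass of
$F(t_\ast)$ in any ball of fixed radius in velocity space tends to zero, uniformly in
the center of the ball. Hence a continuous, compactly supported flat steady state,
rotating or not, is unstable with respect to every notion of closeness which implies
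weak closeness of the measures on phase space. Euclidean motions and Galilei
transformations do not change this. States without compact support such as the Kuzmin
disk are reached by applying the theorem to their truncations.

\smallskip

\noindent
(b) For every flat datum as in the theorem there are smooth data which converge to it
in the sense of (a)--(d), but whose solutions do not converge weakly, uniformly on
any interval $[0,\tau]$. A derivation of the flat system as a limit of thin disks in
this sense thus needs further assumptions on the vertical structure of the data.

\smallskip

\noindent
(c) In our solutions the speeds are large only while $s(t)$ is large, i.e., during a
time which is exponentially small in $1/\mu$, and the disk remains thin up to
$t_\ast$. Also, $\|F(0)\|_\infty$, which diverges for any smooth approximation of a
flat state, is not bounded here in terms of the thickness. The theorem leaves open
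whether stability holds in a time-averaged sense, or for the spatial density alone in
the weak topology. The fire-hose instability suggests that without reflection
symmetry it does not.

\section{Connection to the energy-Casimir method}
Let $\Phi\in C^1([0,\infty[)$ be strictly convex with $\Phi(0)=\Phi'(0)=0$,
$\Phi(f)\geq Cf^{1+1/k}$ for large $f$, and $\Phi(f)\leq Cf^{1+1/k'}$ for small $f$,
where $0<k,k'<1$. Let $\mathcal{C}(f):=\iint\Phi(f)\dd v\dd x$, and let $\ekin$ and
$\epot$ denote the kinetic and the potential energy. According to
\cite[Lemma~2.2, Thms.~2.3 and 3.7]{FR}, the functional
$\mathcal{H}_{\mathcal C}:=\ekin+\epot+\mathcal{C}$ has a minimizer $f_0$ among the
flat states of mass $M$. With $n:=k+1$, $n':=k'+1$, and a constant $E_0$ it satisfies
$\rho_0\in L^{1+1/n}(\R^2)$ and
\[
f_0=(\Phi')^{-1}\bigl((E_0-E)_+\bigr),\qquad
\rho_0=(\Psi')^{-1}\bigl((E_0-U_0(\cdot,0))_+\bigr),
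\]
where $E:=\frac12|v|^2+U_0(x,0)$. Here $\Psi$ denotes the reduced Casimir function,
which has the same properties as $\Phi$ with $n,n'$ in place of $k,k'$. We check that
Thm.~\ref{instab} applies to these states.
\begin{lem}\label{regular}
The minimizer $f_0$ is continuous and has compact support, and $U_0$ is continuous
and bounded on $\R^3$.
\end{lem}
\prf
By convexity, $\Psi(\rho)/\rho\leq\Psi'(\rho)\leq\Psi(2\rho)/\rho$. The first
inequality gives $\rho_0\leq C(1+|U_0(\cdot,0)|^n)$. The Hardy-Littlewood-Sobolev
inequality shows that $U_0(\cdot,0)\in L^{2(n+1)/(n-1)}(\R^2)$. Since
$2(n+1)/(n(n-1))>3$ and $\rho_0\in L^1$, it follows that $\rho_0\in L^1\cap L^3$.
Hence $U_0$ is continuous and bounded and vanishes at infinity. If $E_0\geq0$, then
$E_0-U_0(x,0)\geq c/|x|$ for large $|x|$, and the second inequality gives
$\rho_0\geq c|x|^{-n'}$ there. As $n'<2$, this contradicts $\rho_0\in L^1$. Thus
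$E_0<0$, and the assertion follows from the formula for $f_0$.
\prfe
The energy-Casimir functional has an obvious extension to three dimensional states,
\[
\mathcal{H}_{\mathcal C}(F):=\ekin(F)+\epot(F)+\mathcal{C}(f_F).
\]
Since $|X-X'|\geq|x-x'|$, we have
$\mathcal{H}_{\mathcal C}(F)\geq\mathcal{H}_{\mathcal C}(f_F)$. So $F_0$ remains a
minimizer when three dimensional states of mass $M$ are admitted. For such states,
\[
\mathcal{H}_{\mathcal C}(F)-\mathcal{H}_{\mathcal C}(F_0)
=d(F,F_0)-\frac1{8\pi}\|\nabla U_F-\nabla U_0\|_2^2,
\]
where $U_F$ is the potential of $F$ and
\begin{align*}
d(F,F_0)&:=\iint\left[\Phi(f_F)-\Phi(f_0)+E\,(f_F-f_0)\right]\dd v\dd x\\
&\qquad+\iint\left[\frac12v_3^2+U_0(X)-U_0(x,0)\right]F\dd V\dd X
\end{align*}
is a sum of two non-negative terms. For flat $F$ the quantity
$d(F,F_0)+\frac1{8\pi}\|\nabla U_F-\nabla U_0\|_2^2$ is exactly the distance in
\cite[Thm.~4.1]{FR}. That theorem concerns classical flat solutions with the same
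mass and $L^{1+1/k}$ norm as $f_0$. It states that for a unique minimizer this
distance, if small initially, stays small up to spatial shifts, and so does the
distance in $L^{1+1/k}$. In three dimensions each part of this conclusion fails.
\begin{thm}\label{casimir}
Let $f_0$ be a minimizer as above. There exists $c_0>0$ such that for every
$\varepsilon>0$ there are a smooth, reflection symmetric solution $F$ of mass $M$ and
a time $t_\ast\in\,]0,\varepsilon[$ with
$\|f_{F(0)}\|_{1+1/k}=\|f_0\|_{1+1/k}$ and
\[
\|f_{F(0)}-f_0\|_{1+1/k}+d(F(0),F_0)
+\|\nabla U_{F(0)}-\nabla U_0\|_2<\varepsilon,
\]
while every spatial translate $F'$ of $F(t_\ast)$ satisfies
\[
\|f_{F'}-f_0\|_{1+1/k}\geq c_0,\qquad d(F',F_0)\geq\frac1\varepsilon,\qquad
\|\nabla U_{F'}-\nabla U_0\|_2\geq\frac1\varepsilon .
\]
\end{thm}
\prf
We apply Thm.~\ref{instab} with $p=1+1/k$ and let its parameter $\varepsilon$ tend to
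zero. The projections $f_{F(0)}$ are uniformly bounded, have uniformly bounded
supports, and converge to $f_0$ in $L^1$. Together with parts (a) and (d) of that
theorem and Lemma~\ref{regular}, this shows that the three initial distances tend to
zero.

By part (e), the mass of $f_{F'}$ on $\supp f_0$ is at most $\varepsilon$ for small
$\varepsilon$. H\"older's inequality gives
\[
\|f_{F'}-f_0\|_{1+1/k}\geq(M-\varepsilon)\,|\supp f_0|^{-1/(k+1)} .
\]
Also by (e), $\ekin(F')\geq(M-\varepsilon)/(2\varepsilon^2)$. Since $\Phi\geq0$ and
$U_0$ is bounded,
\[
d(F',F_0)\geq\ekin(F')-C\to\infty .
\]
Finally, conservation of energy implies that
\[
\frac1{8\pi}\|\nabla U_{F'}\|_2^2=-\epot(F')\geq\ekin(F')-\ekin(F(0))\to\infty ,
\]
while $\nabla U_0\in L^2(\R^3)$ is fixed.
\prfe

\smallskip

\noindent
{\bf Remark.}
The minimizing property of $F_0$ and the conservation of energy both persist in three
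dimensions. What is lost is the conservation of $\mathcal{C}(f_F)$, because stars
with the same planar coordinates but different heights feel different planar forces.
Indeed, by \cite[Thm.~2.3~(a) and Lemma~3.1]{FR},
\[
-\epot(F)\leq-\epot(f_F)\leq C+C\bigl(\ekin(F)+\mathcal{C}(f_F)\bigr)^{n/2},
\]
and $n<2$. A bound on $\mathcal{C}(f_F)$ would therefore bound the kinetic energy.
Along the solutions of Thm.~\ref{casimir} the planar Casimir functional thus starts
arbitrarily close to $\mathcal{C}(f_0)$ and becomes arbitrarily large, although the
disk is arbitrarily thin.

\end{document}
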